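# Higgs Masses and Decays beyond Two Loops in the Minimal Supersymmetric Standard Model with Explicit CP Violation

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We extend the predictions for the neutral and charged Higgs bosons of the CP-violating MSSM beyond two loops. We first sum the leading-colour Yukawa and electroweak corrections, of order $N_c^L$ at $L$ loops, for all $L$. Pole masses, mixing and two-body decay amplitudes follow from one fixed-point equation and one matrix inversion, for arbitrary momenta, masses, flavour structure and CP phases. These corrections to the masses were previously known for $L\le2$. Including supersymmetric QCD in the sum gives the leading-colour part of the three-loop $O(\alpha_t^2\alpha_s)$ correction. Finally, we derive the three-loop $O(\alpha_t\alpha_s^2)$ correction to the charged Higgs-boson mass, with all colour structures, for heavy stops with equal soft masses.

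## 1 Introduction

The measured mass of the Higgs boson is a precise test of supersymmetry, because the Minimal Supersymmetric Standard Model (MSSM) predicts it. The prediction depends strongly on quark and squark loops. When the soft parameters are complex, the same loops mix the CP-even and CP-odd Higgs states [1]. The charged Higgs mass then becomes the natural input, so the charged and neutral sectors must be known to matching accuracy.

The code CPsuperH [2] computes the masses, couplings and widths in both sectors from one-loop self-energies and the dominant two-loop terms. Much has been added since; see [3] for a review. Absorptive mixing and CP asymmetries were treated at one loop [4]. The two-loop QCD and Yukawa corrections are known with phases, at fixed order [5] and as matching conditions [6]. Bahl, Meuser and Weiglein obtained the complete electroweak two-loop terms of order $N_c^2$ [7]. The charged Higgs mass is known through two loops [5,8].

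At three loops, the $O(\alpha_t\alpha_s^2)$ correction is known for the CP-even bosons with real parameters [9–11]. Certain higher powers of the stop mixing parameter have been resummed by reparametrizing the Yukawa coupling [12]. Martin's general three-loop potential [13] contains all zero-momentum three-loop terms implicitly, but to our knowledge it has not been evaluated for the quantities considered here.

In this paper we take the $N_c^2$ corrections of [7] to every loop order and extend them to decays. The technique is the auxiliary-field method of large-$N$ theories [14], applied to the $F$ and $D$ fields that supersymmetry already provides. Leading fermionic corrections of a similar kind have been studied in the Standard Model (SM) [15]. We then take the charged Higgs mass from two loops to three. This requires one coefficient that the neutral potential does not determine. We reduce it to ring diagrams built from the current correlators of general gauge mediation [16], and evaluate it.

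Section 2 presents the all-order masses and decay amplitudes. Section 3 treats the strong corrections and describes our checks. Section 4 summarizes the results and their limits. The derivations are given in the Appendices.

## 2 The Higgs Sector at Leading Colour to All Orders

In this section $g_s=0$. We give each quark supermultiplet the multiplicity $N_c$ and each lepton supermultiplet the multiplicity $N_\ell$. At $L$ loops we keep every term of total degree $L$ in these numbers. The physical values are $(N_c,N_\ell)=(3,1)$, and $N_\ell=0$ isolates the $N_c^L$ terms. Traces and sums over matter states include the multiplicities.

### 2.1 Conventions

Parameters are in the $\overline{\rm DR}'$ scheme at the scale $Q$, with $\kappa=1/16\pi^2$ and $v\simeq246$ GeV. We use the Landau gauge and the sign conventions of [2].

- **Matter fields.** Let $H_\alpha$ be the four complex Higgs components and $F_\alpha$ their auxiliary fields. The Yukawa and trilinear matrices $y^\alpha$ and $a^\alpha$ map left-handed to right-handed fields, and are arbitrary apart from gauge invariance. The fermion mass matrix and the left–right sfermion block are
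$$Y=y^\alpha H_\alpha,\qquad {\cal X}=a^\alpha H_\alpha+y^\alpha F_\alpha .\tag{1}$$
With electroweak generators $t^A_{L,R}$, couplings $g_A$ and auxiliary fields $D_A$, the sfermion mass matrix is
$$M^2=\begin{pmatrix}m_L^2+Y^\dagger Y+g_AD_At_L^A&{\cal X}^\dagger\\ {\cal X}&m_R^2+YY^\dagger-g_AD_At_R^A\end{pmatrix}.\tag{2}$$

- **Auxiliary fields.** With $V_2$ denoting the soft Higgs mass terms, the scalar potential is
$$V=V_2-F^\dagger F+(F_\alpha\mu_{\alpha\beta}H_\beta+{\rm h.c.})-\tfrac12D_AD_A+g_AD_AH^\dagger t^AH+\tilde f^\dagger M^2\tilde f.\tag{3}$$
Let $\phi_i$ be the eight real components of $\sqrt2H$. Let $\tau_a$ be the twelve real components of $\sqrt2F$ and $D$, measured from $F_\alpha=(\mu_{\alpha\beta}H_\beta)^*$ and $D_A=g_AH^\dagger t^AH$. Then
$$V=V_{\rm tree}(\phi)-\tfrac12\tau_a\tau_a+\tilde f^\dagger\left[M_0^2(\phi)+\tau_aT_a\right]\tilde f .\tag{4}$$
Here $V_{\rm tree}$ and $M_0^2$ are the usual tree-level potential and sfermion mass matrix. The constant Hermitian matrices $T_a$ are read off from (2). The matrix $\kappa\,{\rm Tr}\,T_aT_b$ is diagonal, with entries
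$$\gamma_i=\kappa\,{\rm Tr}\,y^{\alpha\dagger}y^\alpha\ \ (\alpha\text{ in doublet }i,\text{ no sum}),\qquad \gamma_A=\kappa g_A^2\,{\rm Tr}\left[(t_L^A)^2+(t_R^A)^2\right].\tag{5}$$
We call the largest entry $\gamma$. For $|h_{t,b,\tau}|\le1$ one has $\gamma\lesssim0.026$.

- **Couplings and loop functions.** We write $\Gamma_i=\partial_iM_0^2$, $\Gamma_{ij}=\partial_i\partial_jM_0^2$ and $y_i=\partial_iY$, and define
$$J(x)=x\Big(\ln\frac{x}{Q^2}-1\Big),\qquad B(s;x,y)=-\int_0^1d\xi\,\ln\frac{\xi x+(1-\xi)y-\xi(1-\xi)s-i0}{Q^2}.\tag{6}$$

### 2.2 Higgs-Boson Masses and Mixing

The following formulae are exact in the class of diagrams defined above. They are derived in Appendices A and B.

- **Vacuum.** The auxiliary fields satisfy
$$\tau_a=\kappa\,{\rm Tr}\left[T_a\,J(M_0^2+\tau_bT_b)\right].\tag{7}$$
The eigenvalues $\tilde m_k^2$ of $M_0^2+\tau_aT_a$ are the sfermion pole masses at this order, and we assume that they are positive. The fermion masses $m_k$ are the singular values of $Y$. From now on all matrices are taken in these mass bases. The tadpole conditions are
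$$\partial_iV_{\rm tree}+\kappa\sum_k\Gamma_i^{kk}J(\tilde m_k^2)-4\kappa\sum_km_k\,{\rm Re}\,y_i^{kk}\,J(m_k^2)=0.\tag{8}$$

- **Mass matrix.** At $p^2=s$ the inverse Higgs propagator is $s-{\cal M}^2(s)$, where
$$\boxed{\;{\cal M}^2(s)=\partial^2V_{\rm tree}+\Pi(s)+S^T(s)\,[1+R(s)]^{-1}S(s)\;}\tag{9}$$
With $\tilde B_{kl}=B(s;\tilde m_k^2,\tilde m_l^2)$ and $B_{kl}=B(s;m_k^2,m_l^2)$,
$$R_{ab}=\kappa\sum_{kl}T_a^{kl}T_b^{lk}\tilde B_{kl},\qquad S_{ai}=\kappa\sum_{kl}T_a^{kl}\Gamma_i^{lk}\tilde B_{kl},\tag{10}$$
$$\begin{aligned}\Pi_{ij}={}&\kappa\sum_k\Gamma_{ij}^{kk}J(\tilde m_k^2)-\kappa\sum_{kl}\Gamma_i^{kl}\Gamma_j^{lk}\tilde B_{kl}+4\kappa\sum_{kl}m_km_l\,{\rm Re}(y_i^{kl}y_j^{lk})B_{kl}\\&-2\kappa\sum_{kl}{\rm Re}(y_i^{kl}y_j^{kl*})\left[J(m_k^2)+J(m_l^2)+(s-m_k^2-m_l^2)B_{kl}\right].\end{aligned}\tag{11}$$

- **Pole masses.** The matrix (9) splits into a neutral $4\times4$ block and a charged complex $2\times2$ block. Each has one Goldstone root at $s=0$. The complex poles $s_n$ of $H_{1,2,3}$ and $H^\pm$ are the physical roots of
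$$\det\left[s-{\cal M}^2(s)\right]=0.\tag{12}$$
As in [2], the parameter left free in $V_2$ by (8) can be traded for $M_{H^\pm}$.

- **Convergence.** At fixed sfermion spectrum, the $L$-loop term of (9) is $S^T(-R)^{L-2}S$ for $L\ge2$. Put $\delta=\gamma\max_{kl}|\tilde B_{kl}|$. If $\delta<1$, the series converges, and the error after $L$ loops obeys
$$\left\|{\cal M}^2-{\cal M}^2_{[L]}\right\|\le\|S\|^2\,\frac{\delta^{L-1}}{1-\delta}.\tag{13}$$

- **Thresholds.** Pole-mass shifts can be large near squark-pair thresholds [2]. Expanding about the tree-level squark masses produces mass derivatives of $B$. These behave as $|s-s_{\rm th}|^{3/2-L}$ and diverge from two loops on. The sum (9) contains no such derivative. For $\delta<1$ it is finite and continuous through every sfermion threshold.

### 2.3 Neutral and Charged Higgs Boson Decays

Each pole has a vector $e_n$ with ${\cal M}^2(s_n)e_n=s_ne_n$. For a neutral state it is normalized by $e_n^T[1-{\cal M}^{2\prime}(s_n)]e_n=1$. For $H^\pm$ the same condition holds between the two vectors of opposite charge. These vectors replace the mixing matrix $O$ of [2]. The dressed Higgs–sfermion coupling is
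$$\widehat\Gamma_i(s)=\Gamma_i-T_a\left[(1+R)^{-1}S\right]_{ai}.\tag{14}$$
Amplitudes are defined by the residues at the poles.

- **Fermion pairs.** The vertex is $e_n^i\,(y_iP_L+y_i^\dagger P_R)$.

- **Sfermion pairs.** The vertex is $e_n^i\,\widehat\Gamma_i^{kl}(s_n)$.

- **Gauge-boson, Higgs-boson, chargino and neutralino final states.** Take the tree amplitude plus the one-loop matter diagrams, with the spectrum (7). Replace $\Gamma_i$ by $\widehat\Gamma_i$ at each trilinear Higgs–sfermion vertex, and contract each Higgs leg with its $e_n$. The other external legs are normalized by their one-loop matter self-energies with the same spectrum. For two gauge bosons, anomaly cancellation requires $N_c=3N_\ell$.

Above a sfermion threshold $\widehat\Gamma_i$ is not Hermitian. It therefore supplies the absorptive phases needed for CP-odd rate asymmetries, which were left open in [2] and are known at one loop [4]. For real $s$ the results satisfy unitarity exactly:
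$$-{\rm Im}\,{\cal M}^2_{ij}=\frac1{16\pi}\sum_{kl}\beta_{kl}\,\widehat\Gamma_i^{kl*}\,\widehat\Gamma_j^{kl}-{\rm Im}\,\Pi_{ij}^{\rm fermion}.\tag{15}$$
Here $\beta_{kl}={\rm Im}\tilde B_{kl}/\pi$ is the two-body phase-space factor.

## 3 Strong Corrections at Three Loops and Beyond

We now keep $g_s$ and $h_t$ and neglect the other couplings. The order $\alpha_t^n\alpha_s^k$ means $|h_t|^{2n+2}g_s^{2k}$ in the quartic couplings. We write $a_s=\kappa g_s^2$ and $M_3=|M_3|e^{i\Phi_3}$. The Higgs fields enter supersymmetric QCD only through two doublets,
$$Y=h_t\Phi_2,\qquad {\cal X}=h_t(A_t\Phi_2-\mu^*\Phi_1).$$
Let $U(Y,{\cal X})=U^{(1)}+U^{(2)}+\dots$ be its vacuum energy, which is the $O(\alpha_t\alpha_s^k)$ series of the effective potential. As usual, we take dimensional reduction to preserve supersymmetry. This has been verified for the Higgs mass at the orders in $\alpha_s$ used explicitly below [17].

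### 3.1 Mixed Yukawa–QCD Corrections

- **Effective potential.** At order $\alpha_t^n\alpha_s^k$ the highest power of $N_c$ is $N_c^{n+k}$. All such terms are contained in
$$V_{\rm eff}=V_{\rm tree}+\mathop{\rm ext}_{\tau}\left[-\tau^\dagger\tau+U(Y,{\cal X}+h_t\tau)\right],\tag{16}$$
where $\tau$ is now a complex doublet (Appendix A). In particular, the three-loop term of order $N_c^2C_F\,\alpha_t^2\alpha_s$ is
$$V^{(3)}=2|h_t|^2\,{\rm Re}\left(\frac{\partial U^{(1)}}{\partial{\cal X}}\,\frac{\partial U^{(2)}}{\partial{\cal X}^\dagger}\right).\tag{17}$$
With $U^{(1,2)}$ from Appendix D, this gives the neutral potential for arbitrary masses and phases, without expanding in $v$.

- **Heavy superpartners.** Write the quadratic part of $U$ as
$$U_2=\omega_X{\cal X}^\dagger{\cal X}+\omega_M(M_3{\cal X}^\dagger Y+{\rm h.c.})+\omega_YY^\dagger Y.$$
For operators of dimension four, all leading-colour terms with $n\ge2$ amount to the replacements
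$$A_t\to\frac{A_t+|h_t|^2\omega_MM_3}{1-|h_t|^2\omega_X},\qquad \mu\to\frac{\mu}{1-|h_t|^2\omega_X}\tag{18}$$
in the $n=1$ quartic and Yukawa couplings, followed by canonical normalization of the doublets. Appendix D gives $\omega_{X,M}$ for general masses. For a common stop and gluino mass $M$, with $L_S=\ln(Q^2/M^2)$,
$$\omega_X=\kappa N_c\left[-L_S+2C_Fa_s(1-L_S^2)\right],\qquad \omega_M=2\kappa N_cC_Fa_s(1+L_S)^2,\tag{19}$$
up to $O(a_s^2)$.

- **The light Higgs boson.** Let $M_h^2=\lambda v^2$ define the SM quartic coupling. Write the $n=1$ threshold as $y_t^4\Lambda(X_t)$, where $y_t$ is the SM Yukawa coupling and $X_t=A_t-\mu^*\cot\beta$. The field normalization cancels in $\lambda/y_t^4$. The leading-colour threshold to all orders is therefore
$$\Delta\lambda=y_t^4\,\Lambda\!\left(\frac{X_t+|h_t|^2\omega_MM_3}{1-|h_t|^2\omega_X}\right).\tag{20}$$
For a common mass and $Q=M$, the one-loop term is $\Lambda=2\kappa N_c(x^2-x^4/12)$, with $x=|X_t|/M$. The three-loop term of (20) is then
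$$\Delta\lambda_{\alpha_t^2\alpha_s}=8\kappa^3N_c^2C_F\,g_s^2|h_t|^2y_t^4\Big(1-\frac{x^2}6\Big)\left[x^2+x\cos\arg(X_tM_3^*)\right].\tag{21}$$
At this scale the leading-colour terms of order $\alpha_t^n$ with $n\ge2$, and $\alpha_t^n\alpha_s$ with $n\ge3$, vanish.

### 3.2 The Charged Higgs-Boson Mass

We now keep all colour structures at order $\alpha_t\alpha_s^2$. We take equal soft masses $M_{\tilde Q_3}=M_{\tilde U_3}=m\gg v$, as in the CPX scenario used in [2]. Define
$$u=Y^\dagger Y,\qquad r={\cal X}^\dagger{\cal X}/m^2,\qquad z=e^{-i\Phi_3}\,Y^\dagger{\cal X}/m.$$
Gauge invariance, and the rephasing and CP symmetries under which the parameters transform as spurions, fix the form of the quartic threshold:
$$U_4=c_1u^2+c_2u\,{\rm Re}\,z+c_3ur+c_4|z|^2+c_5\,{\rm Re}\,z^2+c_6r\,{\rm Re}\,z+c_7r^2 ,\tag{22}$$
with real $c_i$. Neutral fields have $ur=|z|^2$, so the neutral potential fixes only the sum $c_3+c_4$. The charged mass needs $c_4$ separately.

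To see this, let the two-doublet potential contain $\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2+{\rm Re}[\lambda_5(\Phi_1^\dagger\Phi_2)^2]$. Its charged and CP-odd mass entries obey
$$M_{H^\pm}^2=M_{aa}^2+M_W^2-\tfrac12v^2(\Delta\lambda_4-{\rm Re}\,\Delta\lambda_5).$$
The combination in brackets is the coefficient of $({\rm Im}\,\Phi_2^\dagger\Phi_1)^2$ in (22):
$$\Delta\lambda_4-{\rm Re}\,\Delta\lambda_5=|h_t|^4\left\{\frac{|\mu|^2}{m^2}\left[c_4-c_5\cos2(\Phi_\mu+\Phi_3)\right]+\frac{2c_6}{m^3}\,{\rm Im}(\mu A_t)\,{\rm Im}(\mu e^{i\Phi_3})+\frac{4c_7}{m^4}\,[{\rm Im}(\mu A_t)]^2\right\}.\tag{23}$$

- **The missing coefficient.** Appendix C shows that $c_3=c_4$ at one and two loops, and that at three loops
$$\Delta\lambda_3-\Delta\lambda_4=\frac{|h_t|^4|\mu|^2}{m^2}(c_3-c_4),\qquad c_3-c_4=\kappa a_s^2\,\Sigma(\rho),\qquad\rho=\frac{|M_3|^2}{m^2}.\tag{24}$$
The function $\Sigma$ is independent of $Q$ and of the other squark masses:
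$$\Sigma(\rho)=16\int_0^\infty dq\left\{K(1-K)\Big(1+\frac3q\Big)-2\,\frac{(q-\rho)\,\ell\,(1-\ell/q)-\ell^2}{(q+\rho)^2}\right\}.\tag{25}$$
Here $\ell=\ln(1+q)$, and $K=\theta/\sinh\theta$ with $q=4\sinh^2(\theta/2)$. In particular,
$$\Sigma(1)=208-92\,\zeta_3.\tag{26}$$

- **Degenerate spectrum.** Let all squarks and the gluino have mass $M$. Combining (26) with the neutral results quoted in Appendix D gives
$$\begin{aligned}c_3/\kappa&=\tfrac32+(4+8L_S)a_s+\left(\tfrac{2642}9-\tfrac{280}3\zeta_3-12L_S+\tfrac{148}9L_S^2\right)a_s^2,\\c_4/\kappa&=\tfrac32+(4+8L_S)a_s+\left(\tfrac{770}9-\tfrac43\zeta_3-12L_S+\tfrac{148}9L_S^2\right)a_s^2,\\c_5/\kappa&=\left(\tfrac{1396}9-\tfrac{376}3\zeta_3-\tfrac{224}9L_S-\tfrac{128}9L_S^2\right)a_s^2.\end{aligned}\tag{27}$$
The coefficients $2c_6$ and $2c_7$ multiply the $x^3$ and $x^4$ terms of the real neutral threshold, written with MSSM couplings. The three-loop $c_6$ is printed in [10]. The three-loop $c_7$ is not, and must be taken from a general-mass neutral calculation such as [11]. Neither enters (23) when ${\rm Im}(\mu A_t)=0$.

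- **Mass splitting.** For real parameters, the remaining top and gluon loops depend only on $|\Phi_1|^2$, $|\Phi_2|^2$ and ${\rm Re}\,\Phi_1^\dagger\Phi_2$. They respect an $O(4)$ symmetry and do not split $H^\pm$ from $A$. At zero momentum, for any $X_t$, and up to terms of order $v^4/M^2$,
$$\boxed{\begin{aligned}M_{H^\pm}^2={}&M_A^2+M_W^2-\frac{3h_t^4v^2\mu^2}{64\pi^2M^2}\Big[1+\tfrac83(1+2L_S)\,a_s\\&+\Big(\tfrac{248}3\zeta_3-\tfrac{1252}{27}+\tfrac{232}{27}L_S+\tfrac{184}9L_S^2\Big)a_s^2\Big]\end{aligned}}\tag{28}$$
At $Q=M$ the bracket is $1+2.67a_s+53.0a_s^2$. For $\alpha_s=0.09$, the three-loop term is about 14% of the two-loop term.

### 3.3 Checks

We use the renormalization-group equations of [18], with a dot denoting $d/d\ln Q$.

- **Quadratic terms.** At lowest order $\dot Y=-4C_Fa_sY$, $\dot{\cal X}=C_Fa_s(8M_3Y-4{\cal X})$ and $\dot m^2=-8C_Fa_s|M_3|^2$. With (19), the ${\cal X}$-dependent part of $\dot U_2$ is
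$$-2\kappa N_c(1+4C_Fa_s)\,{\cal X}^\dagger{\cal X}+8\kappa N_cC_Fa_s\,(M_3{\cal X}^\dagger Y+{\rm h.c.}).$$
All logarithms cancel, and the coefficients reproduce the two-loop running of $\mu$ and $B\mu$.

- **Scale independence of (28).** At $\rho=1$,
$$\frac{d\ln(h_t^4/m^2)}{d\ln Q}=-\tfrac{32}3a_s-\tfrac{256}9a_s^2,\qquad\dot a_s=-6a_s^2,\qquad\dot\rho=-\tfrac43a_s,\qquad\dot L_S=2+\tfrac{32}3a_s.$$
The two-loop potential gives $\partial_\rho c_4=\kappa a_s(\frac43-8L_S)$. Scale independence of $h_t^4(c_4-c_5)/m^2$ at order $a_s^2$ then requires
$$2\left(\tfrac{116}9+\tfrac{184}3L_S\right)-\tfrac{50}3(4+8L_S)-\tfrac43\left(\tfrac43-8L_S\right)+\tfrac{256}3-\tfrac{128}3=0,$$
which holds.

- **Ring diagrams.** The constant $\Sigma$ is not tested by scale independence. However, the double-logarithmic divergences of the bosonic and gluino parts of (25) cancel, as supersymmetry requires. The same ring formula also has the infrared term $-96\kappa a_s^2({\rm Tr}\,Y^\dagger Y)^2\int dq/q$. This reproduces the coefficient 192 of $y_t^2y_b^2g_s^4$ in the three-loop SM quartic beta function, in the normalization of [19].

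## 4 Summary and Outlook

We have summed the leading-colour Yukawa and electroweak corrections to the Higgs sector of the CP-violating MSSM to all orders. Equations (7)–(14) give the pole masses, mixing and decay amplitudes using only one-loop functions. The sum is unitary, is finite at sfermion thresholds, and comes with an explicit remainder bound. Equations (16)–(21) add the strong interaction. Equations (23)–(28) give the three-loop $O(\alpha_t\alpha_s^2)$ correction to the charged Higgs mass.

These results have definite limits. The leading-colour sum omits loops of Higgs bosons, gauge bosons and their partners. Those are suppressed by $1/N_c$ but need not be numerically smaller, especially where the leading-colour term vanishes. The sum should therefore be added to the known two-loop results after subtracting the overlap, and (13) does not bound the full theoretical error. The three-loop charged-Higgs result needs equal, heavy soft stop masses and zero external momentum. We have not implemented the formulae in a code.

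*In conclusion*, both Higgs sectors can now be treated together at every loop order at leading colour, and the charged sector reaches the three-loop order in $\alpha_s$ previously available only for the neutral one. Unequal stop masses in (24) and the first $1/N_c$ correction to (9) are the natural next steps.

## A Colour Counting and Renormalization

**Counting for $g_s=0$.** In the form (3), every vertex has zero or two matter legs. Closed matter lines are therefore disjoint cycles, and each carries one factor $N_c$ or $N_\ell$. Contracting the $n$ cycles of an $L$-loop graph to points leaves a graph with $L-n$ loops. Hence $n=L$ exactly when the contracted graph is a tree.

The required diagrams are thus the tree diagrams of
$$S_{\rm eff}=S_0+S_1.\tag{A.1}$$
Here $S_0$ is the classical action of the Higgs and electroweak gauge supermultiplets, and $S_1$ is the one-loop matter determinant in their background. An open matter line propagates in the same background, with trees attached to it. Its mass matrix is $Y$ or $M_0^2+\tau_aT_a$, with no further correction.

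**Renormalization.** The only divergences are the simple poles of $S_1$ in $d=4-2\epsilon$. The pole in the potential is
$$-\frac\kappa{2\epsilon}\left[{\rm Tr}\,M^4-2\,{\rm Tr}(Y^\dagger Y)^2\right].$$
Insert (2), and use the gauge-invariance relation $t_R^AY-Yt_L^A=y^\alpha(t^AH)_\alpha$. The terms quartic in $H$ cancel. Apart from constants and Higgs mass terms, the pole becomes
$$-\frac1\epsilon\left[\gamma_iF_i^\dagger F_i+(\eta_iF_i^\dagger H_i+{\rm h.c.})+\tfrac12\gamma_AD_A^2+g'\chi D_Y-\gamma_i\,g_AD_AH_i^\dagger t^AH_i\right],\tag{A.2}$$
where $\eta_i=\kappa\,{\rm Tr}\,y^{\alpha\dagger}a^\alpha$, with $\alpha$ as in (5), and $\chi=\kappa\,{\rm Tr}(m_L^2t_L^Y-m_R^2t_R^Y)$. The one-loop poles of the kinetic terms and their supersymmetric partners have the same coefficients $\gamma_i$ and $\gamma_A$.

Put $Z_i=1-\gamma_i/\epsilon$ and $Z_A=1-\gamma_A/\epsilon$. Subtracting the poles gives back an action of the form (3), with bare fields
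$$H_i^B=Z_i^{1/2}H_i,\qquad F_i^B=Z_i^{1/2}\Big(F_i-\frac{\eta_iH_i}{\epsilon Z_i}\Big),\qquad D_A^B=Z_A^{1/2}\Big(D_A-\delta_{AY}\frac{g'\chi}{\epsilon Z_Y}\Big).$$
Suppressing powers of $Q^\epsilon$, the bare parameters are
$$\begin{gathered}y^B=\frac y{\sqrt{Z_i}},\qquad a^B=\frac1{\sqrt{Z_i}}\Big(a+\frac{y\,\eta_i}{\epsilon Z_i}\Big),\qquad\mu^B=\frac\mu{\sqrt{Z_1Z_2}},\\ g_A^B=\frac{g_A}{\sqrt{Z_A}},\qquad(m^2_{L,R})^B=m^2_{L,R}\pm t^Y_{L,R}\frac{g'^2\chi}{\epsilon Z_Y}.\end{gathered}\tag{A.3}$$
Gaugino masses are divided by $Z_A$, and the remaining terms quadratic in $H$ are absorbed in $V_2$.

The expansions of these relations contain only poles in $\epsilon$. Minimal counterterms are unique, so these are the $\overline{\rm DR}'$ counterterms at every order in this class. The subtracted action is finite and is used only at tree level. We may therefore set $\epsilon=0$, and no $O(\epsilon)$ part of a loop integral survives. No $\epsilon$-scalar can be exchanged in such a tree.

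**Including QCD.** Keep only $h_t$ and $g_s$, and contract each connected coloured subdiagram to a point. A graph with $b$ such points and $l$ remaining loops has $b+l-1$ colourless lines. Each carries $|h_t|^2$, so the graph is of order $\alpha_t^n$ with $n=b+l$.

A coloured subdiagram of order $g_s^{2j}$ that contains a quark line carries at most $N_c^{j+1}$ [20]. The whole graph thus carries at most $N_c^{n+k-l}$, and the leading terms have $l=0$. So (A.1) holds with $S_1$ replaced by the vacuum functional of supersymmetric QCD. For constant fields this is (16). Expanding it gives $|h_t|^2|\partial U/\partial{\cal X}^\dagger|^2$ at order $\alpha_t^2$, and hence (17).

After its QCD subdivergences are removed, this functional has overall poles of the form (A.2), where $\eta_2$ now includes a term proportional to $M_3$. The same field redefinitions again give pure-pole counterterms.

**Heavy limit.** Integrating out the squarks and gluino leaves QCD with a Yukawa source linear in $Y$ and ${\cal X}$. It also leaves the local terms $U_2$, $U_4$ and kinetic terms. Let $\widehat{\cal X}={\cal X}+h_t\tau$. Stationarity of $-\tau^\dagger\tau+U_2$ gives
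$$\widehat{\cal X}={\cal X}+|h_t|^2\big(\omega_X\widehat{\cal X}+\omega_MM_3Y\big),$$
which is (18). The other terms shift $\tau$ by operators of dimension three. By stationarity, this shift affects the Lagrangian only at dimension six. Tree-level exchange of the heavy doublet also starts at dimension six. Finally, $\lambda$ and $y_t^4$ contain the same factor $Z^{-2}$ from normalizing the light doublet, which proves (20).

## B Propagators and Vertices

For constant fields, the potential of (A.1) is
$$V_{\rm tree}-\tfrac12\tau_a\tau_a+\tfrac\kappa2\,{\rm Tr}f(M_0^2+\tau_aT_a)-\kappa\,{\rm Tr}f(Y^\dagger Y),\qquad f(x)=x^2\Big(\ln\frac x{Q^2}-\frac32\Big).$$
Since $f'=2J$, its stationarity conditions are (7) and (8).

Expand the determinants to second order in the fluctuations. The sfermion loop has vertices $\Gamma_i$ and $T_a$, and its only two-field vertex is $\Gamma_{ij}$. The fermion loop does not couple to $\tau$. Its Dirac trace gives the $y_i$ terms of (11). The quadratic form in $(\delta\phi,\delta\tau)$ is therefore ${\cal K}-{\rm diag}(s,0)$, with
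$${\cal K}=\begin{pmatrix}\partial^2V_{\rm tree}+\Pi&-S^T\\-S&-(1+R)\end{pmatrix}.\tag{B.1}$$
Scalar–vector mixing is proportional to $p_\mu$ and drops out in the Landau gauge. Since $S_{\rm eff}$ is gauge invariant and is used at tree level, its physical poles do not depend on this choice.

Eliminating $\delta\tau=-(1+R)^{-1}S\,\delta\phi$ gives (9). An external Higgs leg thus enters every vertex of $S_{\rm eff}$ through the matrix
$$E=\begin{pmatrix}1\\-(1+R)^{-1}S\end{pmatrix}.$$
This turns $\Gamma_i$ into $\widehat\Gamma_i$ and leaves all other vertices unchanged. A three-point tree has only one cubic vertex, so the rules of Section 2.3 follow.

The lower block of ${\cal K}E$ vanishes, so ${\cal M}^2=E^\dagger{\cal K}E$. Both ${\cal K}$ and ${\cal M}^2$ are symmetric. Their anti-Hermitian parts give ${\rm Im}\,{\cal M}^2=E^\dagger({\rm Im}\,{\cal K})E$, which is (15).

For unit vectors $w$ and $w'$, the Cauchy–Schwarz inequality and (5) give
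$$|w^\dagger Rw'|\le\max|\tilde B|\;\kappa\sum_{kl}|w_a^*T_a^{kl}|\,|w'_bT_b^{lk}|\le\delta.$$
The remainder of the geometric series is $S^T(-R)^{L-1}(1+R)^{-1}S$, so (13) follows.

The Jacobian of the right-hand side of (7) is $-R(0)$. Suppose that $\gamma\max_k|\ln(\tilde m_k^2/Q^2)|\le\delta_0<1$ on the ball $|\tau|\le|\tau^{(1)}|/(1-\delta_0)$, where $\tau^{(1)}$ is the first iterate from zero. Then the iteration is a contraction of that ball and converges to its unique solution there.

## C Double-Trace Diagrams

**Flavour structure.** Regard $Y$ and ${\cal X}$ as flavour matrices, and keep the auxiliary field $D^a$ of the gluon multiplet. Higgs insertions then lie on closed flavour loops. Along each loop they alternately turn left-handed fields into right-handed ones and back. One insertion each of $Y$, $Y^\dagger$, ${\cal X}$ and ${\cal X}^\dagger$ can only give
$$\frac1{m^2}\left[k_1\,{\rm Tr}(Y^\dagger Y{\cal X}^\dagger{\cal X})+k_2\,{\rm Tr}(YY^\dagger{\cal X}{\cal X}^\dagger)+d_3\,{\rm Tr}(Y^\dagger Y)\,{\rm Tr}({\cal X}^\dagger{\cal X})+d_4\,|{\rm Tr}\,Y^\dagger{\cal X}|^2\right].$$
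Charge conjugation exchanges the left- and right-handed segments of a loop and transposes $Y$ and ${\cal X}$. For equal soft masses it gives $k_1=k_2$. Other squark masses do not spoil this. Through three loops they occur only in two-point insertions, which are the same for triplets and antitriplets.

For the top sector, one single-trace structure equals $ur$ and the other equals $|z|^2$. Therefore
$$c_3-c_4=d_3-d_4.\tag{C.1}$$
Expanding (22) in $\Phi_{1,2}$ shows that $c_6$ and $c_7$ contribute equally to $\lambda_3$ and $\lambda_4$. This gives the first relation in (24).

A double-trace diagram has two flavour loops. Each needs at least two adjoint legs, because colour tadpoles vanish. Such diagrams first appear at three loops. There they are rings of two one-loop self-energies, joined by gluons, $\epsilon$-scalars, gluinos or $D^a$.

**The rings.** Following [16], let $\kappa g_s^2C_j$ be the corrections to the kinetic terms and $\kappa g_s^2B_{1/2}$ the correction to the gluino mass. For each of the eight colours, the Euclidean determinants are
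$$\tfrac{d-1}2\ln(1+a_sC_1)+\tfrac{4-d}2\ln(1+a_sC_\epsilon)+\tfrac12\ln(1+a_sC_0)-\ln\left[p^2(1+a_sC_{1/2})^2+|M_3+a_sB_{1/2}|^2\right].$$
Set $m=1$ and $q=p^2$. The phase-independent part at second order is, for $d=4$,
$$U_{\rm ring}=-8\kappa a_s^2\int_0^\infty q\,dq\left[\frac{3C_1^2+C_0^2}4-\frac{q(q-\rho)}{(q+\rho)^2}C_{1/2}^2+\frac{q\,|B_{1/2}|^2}{(q+\rho)^2}\right].\tag{C.2}$$
For one flavour with quark mass squared $u$ and squark masses squared $m_\pm^2=1+u\pm\sqrt r$, the one-loop functions are, up to source-independent constants,
$$\begin{aligned}C_0&=-\int_0^1d\xi\,\ln(\xi m_+^2+\bar\xi m_-^2+\xi\bar\xi q),\\C_1&=-\int_0^1d\xi\,\Big[4\xi\bar\xi\ln(u+\xi\bar\xi q)+\tfrac12(1-2\xi)^2\sum_\pm\ln(m_\pm^2+\xi\bar\xi q)\Big],\\C_{1/2}&=-\sum_\pm\int_0^1d\xi\,\xi\ln\Delta_\pm,\qquad|B_{1/2}|=\sqrt u\int_0^1d\xi\,\ln\frac{\Delta_+}{\Delta_-}.\end{aligned}$$
Here $\bar\xi=1-\xi$ and $\Delta_\pm=\xi m_\pm^2+\bar\xi u+\xi\bar\xi q$.

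At second order in the sources, flavour symmetry allows only $C_j\supset uC_j^Y+rC_j^X$ and $|B_{1/2}|\propto|z|$. With $\Delta=1+\xi\bar\xi q$, one has
$$\int_0^1\frac{d\xi}\Delta=K,\qquad\int_0^1d\xi\,\frac{(1-2\xi)^2}\Delta=K-\frac{4(1-K)}q,\qquad\int_0^1d\xi\,\frac{(1-2\xi)^2}{\Delta^2}=\frac{2(1-K)}q.$$
The expansion coefficients are then
$$\begin{gathered}C_0^Y=-K,\qquad C_1^Y=-\Big(1+\frac4q\Big)K,\qquad C_{1/2}^Y=-\frac{2\ell}q,\\C_0^X=C_1^X=\frac{1-K}q,\qquad C_{1/2}^X=\frac{q-\ell}{q^2},\qquad|B_{1/2}|=\frac{2\ell}q\,|z|.\end{gathered}\tag{C.3}$$
Inserting these in (C.2) gives
$$\begin{aligned}d_3&=16\kappa a_s^2\int_0^\infty dq\left[K(1-K)\Big(1+\frac3q\Big)-\frac{2(q-\rho)\,\ell\,(1-\ell/q)}{(q+\rho)^2}\right],\\d_4&=-32\kappa a_s^2\int_0^\infty\frac{\ell^2\,dq}{(q+\rho)^2}.\end{aligned}$$
Together with (C.1), this is (25).

**The limit $d\to4$.** The separate terms in $d_3$ diverge, so this limit needs justification. In $d$ dimensions, the $1/q$ terms of $C_j^{X,Y}$ at large $q$ have two sources. The soft-squark region gives $[J(m_+^2)+J(m_-^2)]/q$, with the $d$-dimensional $J$, for every $j$. The hard region contributes to $C_j^Y$ independently of the soft mass. It therefore equals its supersymmetric value, which is also the same for every $j$.

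The leading term of the integrand is thus multiplied by $(d-1)+(4-d)+1-4=0$. The rest converges uniformly near $d=4$. The infrared region of the $\epsilon$-scalar ring is regulated by a small mass, as in [9], and its contribution vanishes with $4-d$. The other rings converge at $q=0$. No counterterm or low-energy subtraction enters $d_{3,4}$.

**Evaluation at $\rho=1$.** Cut the integrals at $q=e^\Theta$, and use $dq=2\sinh\theta\,d\theta$. The identity
$$\frac{\theta\,(1-\theta/\sinh\theta)}{\sinh^2(\theta/2)}=\frac d{d\theta}\,\frac{\theta^2}{2\sinh^2(\theta/2)}+\frac{\theta^2}{\sinh\theta}$$
and $\int_0^\infty\theta^2d\theta/\sinh\theta=\frac72\zeta_3$ give, as $\Theta\to\infty$,
$$\int dq\,K(1-K)(1+3/q)=\Theta^2-3-\tfrac74\zeta_3.$$
The remaining integrals are
$$\int\frac{(q-1)\,\ell\,dq}{(1+q)^2}=\frac{\Theta^2}2-2,\qquad\int\frac{(q-1)\,\ell^2\,dq}{q(1+q)^2}=4-2\zeta_3,\qquad\int\frac{\ell^2\,dq}{(1+q)^2}=2.$$
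Hence $\Sigma(1)=16\,(13-\frac{23}4\zeta_3)$, which is (26).

## D Input from Earlier Calculations

**One- and two-loop potential [21].** For neutral fields let $x_{1,2}$ be the squared stop masses, and put $g=|M_3|^2$. Write $[F]=(F(x_1)-F(x_2))/(x_1-x_2)$. Then
$$U^{(1)}=\tfrac12\kappa N_c\left[f(x_1)+f(x_2)-2f(u)\right],$$
$$\frac{U^{(2)}}{\kappa N_cC_Fa_s}=2J(u)^2-4uI(u,u,0)+\sum_{k=1,2}G(x_k)-2|{\cal X}|^2[J]^2-8\,{\rm Re}(M_3{\cal X}^\dagger Y)\,[I(\cdot,g,u)],$$
$$G(x)=2xI(x,x,0)+J(x)^2+2\left\{J(g)J(u)-J(x)J(g)-J(x)J(u)-(x-g-u)I(x,g,u)\right\}.$$
Here $I$ is the renormalized two-loop vacuum integral of [22], with $I(x,x,0)=-x(\ln^2\frac x{Q^2}-4\ln\frac x{Q^2}+5)$. Expanding to second order in the sources gives
$$\omega_X=\kappa N_c\left\{[J]+C_Fa_s\left([G']-2[J]^2\right)\right\},\qquad\omega_M=-4\kappa N_cC_Fa_s\,[I(\cdot,g,0)].$$
These are evaluated at $u=0$ and $x_{1,2}=M^2_{\tilde Q_3},M^2_{\tilde U_3}$. Their degenerate limit is (19). Expanding to order $ur$ gives the one- and two-loop terms of (27).

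**The sum $c_3+c_4+c_5$.** For real parameters and ${\cal X}=X_tY$, the SM threshold is $2U_4/|H|^4$, where $H$ is the light doublet. The $x_t^2$ term in Eq. (43) of [10] therefore gives, at three loops,
$$2(c_3+c_4+c_5)=\frac{\kappa a_s^2}{27}\left(28848-11880\,\zeta_3-2640L_S+1008L_S^2\right).\tag{D.1}$$

**The coefficient $c_5$.** This term carries two powers of the gluino phase. It needs four quark–squark–gluino vertices of the same chirality, with a chirality flip on every quark and squark line. It thus starts at three loops and does not depend on the spectator squarks.

At $X_t=0$ and equal stop and gluino masses, Section 3 of [9] gives the renormalized self-energy
$$\hat\Sigma_{\phi_1}=\frac{16\kappa a_s^2m_t^4A_t^2}{v^2c_\beta^2M^2}\left[-\frac{349}9+\frac{94}3\zeta_3+\frac{56}9L_S+\frac{32}9L_S^2-\frac83\ln\frac{Q^2}{m_t^2}\right].\tag{D.2}$$
At $X_t=0$ the $c_6$ and $c_7$ terms do not contribute to the mass matrix. The $c_1$ to $c_4$ terms do not contribute to this entry at fixed $M_A$. Equation (22) then gives
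$$-\hat\Sigma_{\phi_1}=\frac{4m_t^4A_t^2}{v^2c_\beta^2M^2}\,(c_5+c_5^{\rm top}).$$
Here $c_5^{\rm top}$ comes from the top loop $-\kappa N_cf(|Y_{\rm eff}|^2)$ of the low-energy theory, with $Y_{\rm eff}=Y-\frac43a_s{\cal X}/M+\dots$ from Eq. (38) of [10]. Expanding it gives
$$c_5^{\rm top}=\tfrac{32}3\kappa a_s^2\ln(Q^2/m_t^2).$$
This accounts exactly for the last term of (D.2), and the remaining terms give $c_5$ in (27). Equations (D.1) and (26) then give $c_3$ and $c_4$.
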